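\documentclass[10pt,letterpaper,twocolumn]{article}
\usepackage[margin=1in,columnsep=0.23in]{geometry}
\usepackage{natbib,mathtools,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\An}{\operatorname{An}}
\newcommand{\cU}{\mathcal{U}}

\title{Near-Optimal Sampling of Bayesian Network Structures\\ and Its Quantum Speedup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian structure learning asks for random draws from a distribution over directed acyclic graphs, given by a product of local weights, and for its normalizing constant. On $n$ nodes a most probable graph can be found in time $O(2^nn^2)$, whereas the known bounds for these two tasks are $O(2.829^n)$ and $O(2.985^n)$. We close the exponential gap for sampling and for approximate summation. For arbitrary nonnegative weights, we draw an exactly distributed graph, and estimate the constant to any fixed relative error, in expected time $O(2^nn^6)$. The base $2$ is optimal for classical algorithms. With subexponentially many potential parent sets, a quantum algorithm with quantum random access memory solves both tasks approximately in time $O(1.817^n)$. We also prove that, with oracle access to the local scores, every quantum algorithm needs $\Omega(1.464^n)$ queries, even for finding a most probable graph. This rules out a quadratic speedup for the general problem.
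\end{abstract}

\section{Introduction}

Data rarely single out one Bayesian network. The Bayesian approach to structure learning therefore averages over all directed acyclic graphs (DAGs) on the $n$ variables, weighting each by its posterior probability. Under the usual modularity assumptions, the posterior of a DAG is proportional to a product of local weights, one for each node and its parent set. Two computational tasks arise. \emph{Sampling} from the posterior yields estimates of the probability of any feature, such as an arc or an ancestor relation. \emph{Summing} the weights of all DAGs yields the marginal likelihood of the data.

Both tasks have appeared exponentially harder than finding a single best DAG, the problem known as Bayesian network structure learning (BNSL). Dynamic programming over node subsets solves BNSL in time $O(2^nn^2)$ \citep{SM06}. With sums in place of maxima, the same recurrence counts each DAG once for each of its topological orders, a factor between $1$ and $n!$. One can accept this bias as part of the prior \citep{FK03,KS04}, but removing it has been costly. \citet{TH09} computed the correct sum in time $3^nn^{O(1)}$, and \citet{KR20} lowered the base to $2.985$. For sampling, \citet{TVK19} obtained the base $3$ and \citet{HK24} the base $2.829$. We know of no better worst-case bounds for the approximate versions.

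We ask whether averaging can be made as fast as maximization, on classical and on quantum computers. For the latter, the benchmark is due to \citet{HRK23}. They solved BNSL in time $O(1.817^n)$ when the number of potential parent sets is subexponential, using the algorithm of \citet{Amb19} and a quantum random access memory (QRAM).

Our main result is a classical algorithm that, for arbitrary weights, samples \emph{exactly} from the posterior in expected time $O(2^nn^6)$. It also approximates the sum. Since the input has $n2^{n-1}$ entries, the running time is nearly linear. The algorithm grows a random population with about one DAG for each node subset. Keeping samples at every state of a dynamic program is the idea behind the approximation schemes of \citet{ACJR21} for automata and of \citet{MC25} for read-once branching programs. The latter work also uses canonical derivations, and controls dependence through the point at which two derivations diverge; see also \citet{AV94}. Used as black boxes, those schemes take time superlinear in the number of states, here $2^n$, and do not give exact samples in the sense above.

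Our second result matches the quantum benchmark. We show that every DAG has a topological order whose prefixes have short descriptions as ancestor sets. This reduces the overcounting from $n!$ to $2^{o(n)}$, after which the recursion of Ambainis et al.\ can be applied to sums.

How much further can quantum algorithms go? \citet{HRK23} asked whether a running time close to $2^{n/2}$ is attainable for BNSL. We show that it is not when the local scores are arbitrary and given by an oracle: $\Omega(1.464^n)$ queries are necessary. Their classical lower bound assumes the strong exponential time hypothesis, which recent preprints report to be false \citep{Ant26,Ope26}. Our lower bounds need no complexity assumption.

Section~\ref{se:pr} fixes the notation and states the tools we borrow. Sections~\ref{se:pop} and~\ref{se:anc} present the classical and the quantum algorithm, and Section~\ref{se:hard} the lower bounds. Section~\ref{se:cm} lists what remains open.

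\section{Preliminaries}\label{se:pr}

\subsection{Graphs and Ancestors}

Write $[j]:=\{1,\dots,j\}$, and let $N:=[n]$ be the node set. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. A DAG $A$ on $S\subseteq N$ is specified by its parent sets $A_i\subseteq S-i$ for $i\in S$. There are at most $2^{n^2}$ DAGs on subsets of $N$ altogether.

A \emph{sink} is a node without children. The set $\An(U)$ consists of the nodes of $U$ and all their ancestors, and $U$ is a \emph{downset} if $\An(U)=U$. Logarithms are binary, and $H$ is the binary entropy function.

\subsection{Sampling and Summation}

The input gives a \emph{local weight} $w_i(J)\ge0$ for each $i\in N$ and $J\subseteq N-i$. We call $J$ a \emph{potential parent set} of $i$ if $w_i(J)>0$, and let $F$ be the number of such pairs $(i,J)$. A DAG $A$ on $S$ has weight
\[
 w(A):=\prod_{i\in S}w_i(A_i)\,.
\]
Let $Z(S)$ be the total weight of the DAGs on $S$, with $Z(\emptyset)=1$. We assume that $Z:=Z(N)$ is positive. Our tasks are to estimate $Z$ and to sample from
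\[
 \pi(A):=w(A)/Z\,.
\]
BNSL is the problem of maximizing $w(A)$ or, equivalently, a sum of \emph{local scores} $s_i(A_i)$.

Put $\hat w_i(S):=\sum_{J\subseteq S}w_i(J)$. For $S\subseteq T$, let $Z(S,T)$ be the total weight of the acyclic assignments of parent sets $A_i\subseteq T-i$ to the nodes $i\in T\setminus S$. In particular, $Z(S,S+i)=\hat w_i(S)$. We have
\begin{gather}
 Z(S)\,Z(S,T)\le Z(T)\,,\label{eq:super}\\
 Z(T)\le\sum_{i\in T}Z(T-i)\,\hat w_i(T-i)\quad(T\ne\emptyset)\,.\label{eq:sub}
\end{gather}
Indeed, the left side of \eqref{eq:super} is the weight of the DAGs on $T$ in which $S$ is a downset, and \eqref{eq:sub} holds because every nonempty DAG has a sink.

For classical algorithms, we charge unit cost for an arithmetic operation and for a coin flip of known bias. For quantum algorithms, the weights are integers of $n^{O(1)}$ bits. We use the QRAM model of \citet{Amb19}, in which classical random access algorithms can run as subroutines.

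\subsection{Coins and Quantum Means}

The first tool multiplies an unknown probability by a known constant, without error.

\begin{theorem}[\citealp{Hub16}]\label{thm:huber}
Let $C>1$. Given independent flips of a coin whose unknown bias $\gamma$ satisfies $C\gamma\le1/2$, one can generate a flip of bias exactly $C\gamma$ using $O(C)$ flips in expectation.
\end{theorem}

The second is a quantum counterpart of the sample mean.

\begin{theorem}[\citealp{KO23}]\label{thm:mean}
Suppose a quantum circuit outputs a real random variable $Y$ with standard deviation $\sigma$. For any $t\ge1$, there is an efficient quantum algorithm that uses the circuit and its inverse $O(t)$ times and, with probability at least $2/3$, returns $\E Y$ to within $\sigma/t$.
\end{theorem}

We also use \emph{amplitude amplification} \citep{BHMT02}. If a circuit accepts with probability $p>0$, then $O(1/\sqrt p)$ uses suffice, in expectation, to draw its output conditioned on acceptance.

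\section{Growing a Population}\label{se:pop}

Arrange the DAGs on the subsets of $N$ in a tree. The root is the DAG on $\emptyset$, and the \emph{predecessor} of any other DAG is obtained by deleting its largest sink. Each DAG occurs exactly once, so there is no overcounting, but the tree is huge. We explore a random subtree of it.

\subsection{Guides}

A \emph{guide} is a nonnegative function $z$ on the subsets of $N$ such that $z(\emptyset)=1$ and
\[
 z(S+i)\ge z(S)\,\hat w_i(S)\quad\text{for all } i\notin S\,.
\]
By \eqref{eq:sub} and induction, every guide satisfies
\begin{equation}\label{eq:crude}
 Z(S)\le|S|!\,z(S)\,.
\end{equation}
A guide is \emph{$c$-accurate} if $Z(S)/c\le z(S)\le cZ(S)$ for all $S$.

Given a guide, we grow a \emph{population}, starting from the root. For each member $A$, a DAG on $S$, and each $i\notin S$, we do the following independently.
\begin{enumerate}
\item Continue with probability $z(S)\hat w_i(S)/z(S+i)$, where $0/0:=0$.
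\item Draw $J\subseteq S$ with probability $w_i(J)/\hat w_i(S)$, and attach $i$ to $A$ with parent set $J$.
\item Admit the new DAG if $i$ is its largest sink.
\end{enumerate}

Processing a member takes time $O(n^2)$. To this end we tabulate, for all $i$, $S$, and $t$, the sum of $w_i(J)$ over the sets $J\subseteq S$ that agree with $S$ outside $[t]$. This is the fast zeta transform and takes time $O(2^nn^2)$. The tables give $\hat w_i(S)$, and they let us draw $J$ by deciding on the elements $n,n-1,\dots,1$ in turn.

The probabilities along a path of the tree telescope. Thus, if $A$ is a DAG on $S$ and $B$ is a descendant of $A$ on $T$ with $w(B)>0$, then
\begin{equation}\label{eq:tele}
 \Pr(B\mid A)=\frac{w(B)}{w(A)}\cdot\frac{z(S)}{z(T)}\,,
\end{equation}
where a DAG stands for the event that it is a member. Let $X_T$ be the number of members on $T$. Taking $A$ to be the root gives
\[
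 \E X_T=Z(T)/z(T)\,.
\]
So a $c$-accurate guide yields at most $c2^n$ members in expectation.

Members with a common history are dependent. However, by \eqref{eq:super}, no member can expect to contribute much more to $X_T$ than the entire population does. This gives concentration.

\begin{proposition}\label{pr:mgf}
Suppose $Z(T)>0$ and $z(S)\le cZ(S)$ for all $S\subseteq T$. Then $Y:=X_T/\E X_T$ satisfies
\[
 \E e^{\lambda Y}\le e^{\lambda+4cn\lambda^2}\quad\text{for }|\lambda|\le\frac1{4cn}\,.
\]
For $0<\varepsilon\le1$, the mean of $M$ independent copies of $Y$ differs from $1$ by more than $\varepsilon$ with probability at most $2\exp(-M\varepsilon^2/(16cn))$.
\end{proposition}
\begin{proof}
Let $A$ be a DAG of positive weight on $S\subseteq T$. Given that $A$ is a member, let $Y_A$ be the contribution of its subtree to $Y$, and put $m_A:=\E Y_A$. By \eqref{eq:tele} and \eqref{eq:super},
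\[
 m_A\le\frac{z(S)Z(S,T)}{Z(T)}\le\frac{z(S)}{Z(S)}\le c\,.
\]
Let $\theta_h:=\lambda+4ch\lambda^2$, so that $|\theta_h|\le2|\lambda|$ for $h\le n$. We prove $\E e^{\lambda Y_A}\le e^{\theta_hm_A}$ by induction on $h:=|T\setminus S|$.

If $h=0$, then $Y_A=m_A$. Otherwise, let $B$ range over the immediate successors of $A$ that have positive weight and lie on subsets of $T$. The experiments for different nodes $i$ are independent, and each admits at most one successor. Hence, using $1+x\le e^x$,
\[
 \ln\E e^{\lambda Y_A}\le\sum_B\Pr(B\mid A)\big(e^{\theta_{h-1}m_B}-1\big)\,.
\]
Since $|\theta_{h-1}m_B|\le1$ and $e^x-1\le x+x^2$ for $|x|\le1$, the last factor is at most
\[
 \theta_{h-1}m_B+4\lambda^2c\,m_B=\theta_hm_B\,.
\]
The identity $\sum_B\Pr(B\mid A)\,m_B=m_A$ completes the induction. At the root $m_A=1$, which proves the first claim. The second follows from Markov's inequality with $\lambda=\pm\varepsilon/(8cn)$.
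\end{proof}

An accurate guide can now be learned one level at a time.

\begin{proposition}\label{pr:learn}
For $\eta\le2^{-n^2}$, there is an algorithm \textsc{Learn} that runs in expected time $O(2^nn^4\log(1/\eta))$ and always returns a guide. The guide is $2$-accurate with probability at least $1-\eta$.
\end{proposition}
\begin{proof}
Let $M:=\lceil128n\ln(2^{n+1}/\eta)\rceil$. In round $m=1,\dots,n$, give each set $T$ of size $m$ the provisional value
\[
 z_0(T):=\max_{i\in T}z(T-i)\,\hat w_i(T-i)\,.
\]
Using these values, grow $M$ fresh populations up to the sets of size $m$. Let $\bar X_T$ be the mean of $X_T$ over them, and put $z(T):=z_0(T)\max\{1,\bar X_T\}$. The result is always a guide.

Suppose $z$ is $2$-accurate on the smaller sets. Then $z_0(T)\le2Z(T)$ by \eqref{eq:super}. If $Z(T)=0$, we get $z(T)=0$. Otherwise Proposition~\ref{pr:mgf}, with $c=2$ and $\varepsilon=1/2$, places $z_0(T)\bar X_T$ between $Z(T)/2$ and $3Z(T)/2$, except with probability $\eta2^{-n}$. In both cases $z(T)$ is $2$-accurate. A union bound over $T$ gives the stated probability.

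As long as the guide is accurate, a round takes expected time $O(M2^nn^2)$. Otherwise, by \eqref{eq:crude}, the bound is at most $n!$ times larger, and this happens with probability at most $\eta\le1/n!$.
\end{proof}

To estimate $Z$, we learn a guide and average $z(N)X_N$ over $O(n/\varepsilon^2)$ further populations. By Proposition~\ref{pr:mgf}, the relative error is at most $\varepsilon$ with probability at least $2/3$.

\subsection{Removing the Error}

A random member on $N$ is not exactly distributed by $\pi$, and the guide may be inaccurate. We cancel both errors by exhaustive computations that are run very rarely. This device is known for samplers whose output law can be computed; see \citet{GLMP24}. We cannot afford to compute the law of \textsc{Learn}, and will use Theorem~\ref{thm:huber} instead.

Let $\eta:=2^{-an^2}$ for a sufficiently large constant $a$. Call a computation \emph{slow} if it takes expected time $2^{O(n^2)}\log^{O(1)}(1/\eta)$, with constants independent of $a$. A slow computation that is run with probability $O(\eta)$ adds only $O(1)$ to the expected running time. Listing $\pi$ and checking the accuracy of a guide are slow.

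\begin{proposition}\label{pr:draw}
There is an algorithm \textsc{Draw} that, given a guide $z$, outputs a DAG whose law $\rho_z$ has the following properties.
\begin{enumerate}
\item[(i)] If $z$ is $8$-accurate, then $\rho_z=\pi$, and the expected running time is $O(2^nn^5)$.
\item[(ii)] For every guide, $\rho_z\le K\pi$ pointwise, for a known $K=n!\,n^{O(1)}$. Running \textsc{Draw} and computing $\rho_z$ are at worst slow.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L$ be an integer to be chosen shortly. A \emph{trial} grows one population. If $X_N\le L$, it selects at most one member on $N$, each with probability $1/L$. If $X_N>L$, it selects none. Let $r(A)$ be the probability of selecting $A$, and put $s:=\sum_Ar(A)$ and $\mu:=Z/z(N)$. By \eqref{eq:tele}, with $Y:=X_N/\mu$,
\[
 r(A)\le\frac{\mu}{L}\,\pi(A)\,,\quad
 s=\frac{\mu}{L}\big(1-\E[Y;\,Y>L/\mu]\big)\,.
\]

Suppose $z$ is $8$-accurate. Then $1/8\le\mu\le8$, and Proposition~\ref{pr:mgf} gives $\E e^{\lambda Y}\le2$ for $\lambda:=1/(32n)$. As $Y\le(2/\lambda)e^{\lambda Y/2}$, we have $\E[Y;\,Y>y]\le(4/\lambda)e^{-\lambda y/2}$ for every $y$. We choose $L=O(n\log(1/\eta))$ so that this bound is at most $\eta$ for $y=L/8$. Then
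\begin{equation}\label{eq:trial}
 s\ge\frac1{16L}\,,\qquad\frac{r(A)}s\le\frac{\pi(A)}{1-\eta}\,.
\end{equation}

\textsc{Draw} runs trials until one selects a DAG, but at most $R:=\lceil16L\ln(1/\eta)\rceil$ of them. If a DAG is selected, it is output with probability $1-\eta$. Let $g(A)$ be the probability of outputting $A$ in this way:
\[
 g(A)=(1-\eta)\,r(A)\sum_{j=0}^{R-1}(1-s)^j\,.
\]
If nothing has been output, \textsc{Draw} computes $\pi$ and $g$. It then samples proportionally to $\pi-g$ if $z$ is $8$-accurate, and from $\pi$ otherwise.

Computing $g$ is slow. Indeed, $r(A)$ can be read from the joint generating polynomial of $X_N$ and the indicator that $A$ is a member. That polynomial is obtained bottom-up in the tree, which has at most $2^{n^2}$ vertices.

If $z$ is $8$-accurate, \eqref{eq:trial} shows that $g\le\pi$ and that $g$ has total mass at least $1-2\eta$. So $\rho_z=\pi$, the expected number of trials is $O(L)=O(n^3)$, and the slow step is reached with probability at most $2\eta$. For any guide, $\mu\le n!$ by \eqref{eq:crude}, so $g\le Rn!\,\pi$. We may thus take $K:=Rn!+1$.
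\end{proof}

The complete sampler first runs \textsc{Learn} to obtain $z$. It then \emph{tests} $z$ by running \textsc{Learn} again. The test passes if the two guides agree within a factor of $4$ on every set. There are three cases.
\begin{itemize}
\item If the test passes, output $\textsc{Draw}(z)$.
\item If it fails and an exhaustive check shows that $z$ is $8$-accurate, list $\pi$ and sample from it.
\item Otherwise, let $\gamma$ be the probability that this $z$ passes the test. With probability $K\gamma/(1-\gamma)$, sample from $\pi+(\pi-\rho_z)/K$. With the remaining probability, sample from $\pi$.
\end{itemize}

In the third case, $\pi+(\pi-\rho_z)/K$ is a distribution by Proposition~\ref{pr:draw}(ii). Moreover, $\gamma\le\eta$, since $z$ can pass only if the second guide is not $2$-accurate. We do not know $\gamma$, but rerunning the test flips a coin of bias $\gamma$. As $2K\eta\le1/2$, Theorem~\ref{thm:huber} supplies coins of bias $2K\gamma$ and $2\gamma$. Draw $j\ge1$ with probability $2^{-j}$, and flip one coin of the first kind and $j-1$ of the second. All of them show heads with probability
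\[
 \sum_{j\ge1}2^{-j}\cdot2K\gamma\,(2\gamma)^{j-1}=\frac{K\gamma}{1-\gamma}\,,
\]
as required. This uses $O(K)$ tests in expectation and is therefore slow.

Now condition on $z$. If $z$ is $8$-accurate, the output has law $\pi$ whether or not the test passes. If it is not, the law is
\[
 \gamma\rho_z+(1-\gamma)\pi+\gamma(\pi-\rho_z)=\pi\,.
\]
With probability at least $1-2\eta$ both guides are $2$-accurate, in which case the test passes and Proposition~\ref{pr:draw}(i) applies. In all other cases the remaining work is at worst slow. We have proved our main result.

\begin{theorem}\label{thm:main}
For arbitrary nonnegative local weights, a DAG with distribution exactly $\pi$ can be drawn in expected time $O(2^nn^6)$. For $0<\varepsilon\le1$, an estimate of $Z$ that has relative error at most $\varepsilon$ with probability at least $2/3$ can be computed in expected time $O(2^n(n^6+n^3/\varepsilon^2))$.
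\end{theorem}

\section{Covering by Anchored Chains}\label{se:anc}

The populations visit all node subsets, which a faster quantum algorithm cannot do. Assuming $F=2^{o(n)}$ throughout this section, we replace $Z$ by a sum over chains of subsets that counts each DAG only $2^{o(n)}$ times.

\subsection{Anchors}

Call a set \emph{basic} if it equals $[j]$ or $\{p\}\cup(J\cap[j])$, where $0\le j\le n$, $p\in N$, and $J$ is a potential parent set of some node. There are at most $G:=(F+1)(n+1)^2$ basic sets. Let $d:=\lceil\sqrt{n/\log G}\,\rceil$. An \emph{anchor} is the union of at most $d+1$ basic sets and at most $n/2^d$ further nodes. The family $\cU$ of anchors satisfies
\[
 \log|\cU|\le(d+1)\log G+nH(2^{-d})=o(n)\,.
\]

The next proof visits the largest subproblem first, as in the register allocation method of \citet{SU70}.

\begin{proposition}\label{pr:anchor}
Every DAG on $N$ of positive weight has a topological order in which each prefix equals $\An(U)$ for some anchor $U$.
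\end{proposition}
\begin{proof}
We list the nodes by calling $\mathrm{visit}(j)$ for $j=1,\dots,n$. A call $\mathrm{visit}(v)$, made when the set of listed nodes is $S$, does nothing if $v\in S$. Otherwise it first visits a parent $p$ of $v$ that maximizes $|\An(p)\setminus S|$, if $v$ has parents. It then visits the other parents in increasing order; these calls are \emph{light}. Finally it lists $v$.

The listed nodes always form a downset, and the call lists exactly $\An(v)\setminus S$. By the choice of $p$, a light call lists no more nodes than the call to $p$ did. It therefore lists at most half as many as its caller.

When the top-level call $\mathrm{visit}(j)$ starts, the listed set is $\An([j-1])$. No node is listed between the start of $\mathrm{visit}(v)$ and its call to $p$. Between the start of $\mathrm{visit}(v)$ and its light call to $u$, the listed set is enlarged by $\An(\{p\}\cup(A_v\cap[u-1]))$. So, if a call starts with $k$ light calls on the stack, counting itself, the listed set is the ancestor set of a union of $k+1$ basic sets.

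Consider the prefix that ends with a node $x$. If fewer than $d$ light calls are on the stack when $x$ is listed, take the basic sets for the start of that call to $x$, and add the basic set $\{x\}$. Otherwise, take the basic sets for the start of the $d$th light call on the stack, and add the at most $n/2^d$ nodes listed since then.
\end{proof}

Fix a constant $q$. By adding isolated nodes, assume that $b:=n/q$ is an integer. For a DAG $A$, let $\kappa(A)$ be the number of sequences $(U_1,\dots,U_q)\in\cU^q$ such that
\[
 S_t:=\An(U_1\cup\dots\cup U_t)
\]
has size $tb$ for every $t$. Proposition~\ref{pr:anchor} gives
\begin{equation}\label{eq:mult}
 1\le\kappa(A)\le|\cU|^q=2^{o(n)}\quad\text{if }w(A)>0\,,
\end{equation}
and $\kappa(A)$ can be computed in time $2^{o(n)}$ by enumeration.

The condition on the anchors can be checked block by block. If $S$ is a downset and $S\subseteq T$, then $T=S\cup\An(U)$ holds exactly when $T$ is a downset, $U\subseteq T$, and every node of $T\setminus(S\cup U)$ has a child in $T\setminus S$. Let $W_U(S,T)$ be the part of $Z(S,T)$ that comes from assignments with the last property, and put
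\[
 W(S,T):=\sum_{U\in\cU:\,U\subseteq T}W_U(S,T)\,.
\]
For sets $S\subseteq T$ whose sizes are multiples of $b$, let $\Phi(S,T)$ be the sum of $\prod_tW(S_{t-1},S_t)$ over the chains that lead from $S$ to $T$ by adding $b$ nodes at a time. Then
\begin{equation}\label{eq:chain}
 \Phi(\emptyset,N)=\sum_A\kappa(A)\,w(A)\,.
\end{equation}

Inclusion--exclusion over childless nodes gives
\[
 W_U(S,T)=\sum_R(-1)^{|R|}Z(S,T\setminus R)\prod_{i\in R}\hat w_i(T\setminus R)\,,
\]
where $R$ ranges over the subsets of $T\setminus(S\cup U)$. For $U=\emptyset$ and $T\ne S$ the left side vanishes, and we recover the recurrence of \citet{TH09} for $Z(S,T)$. Hence $W(S,T)$ can be computed in time $3^b2^{o(n)}$ when $|T\setminus S|=b$.

Within the same bound we can draw an anchor and an assignment for the block proportionally to their weight. We first draw $U$, and then fix the parent sets one at a time. The weight of a candidate is the value of $W_U(S,T)$ after the other local weights of that node are set to zero.

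Thus it suffices to draw a chain proportionally to its term in $\Phi(\emptyset,N)$. Filling in its blocks yields $A$ with probability proportional to $\kappa(A)w(A)$, and we \emph{accept} $A$ with probability $1/\kappa(A)$. The accepted DAG has law $\pi$. By \eqref{eq:mult} and \eqref{eq:chain}, the acceptance probability is
\begin{equation}\label{eq:acc}
 Z/\Phi(\emptyset,N)\ge2^{-o(n)}\,.
\end{equation}

Classically, we can tabulate $\Phi(\emptyset,\cdot)$ at a cost of $\binom nb3^b2^{o(n)}$ per set, and then draw chains by tracing back through the table. Taking $q$ large makes repeated sampling cheap.

\begin{proposition}
Suppose $F=2^{o(n)}$, and let $\delta>0$ be a constant. After deterministic preprocessing in time $O((2+\delta)^n)$, independent exact samples from $\pi$ can be drawn in expected time $O((1+\delta)^n)$ each.
\end{proposition}

\subsection{Quantum Summation over Chains}

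For any multiple $k$ of $b$ between $|S|$ and $|T|$, we have
\begin{equation}\label{eq:split}
 \Phi(S,T)=\sum_{S\subseteq R\subseteq T:\,|R|=k}\Phi(S,R)\,\Phi(R,T)\,.
\end{equation}
We evaluate such sums in a recursion of constant depth.

An \emph{$\varepsilon$-estimator} of a quantity returns it within a factor of $e^{\pm\varepsilon}$ with probability at least $2/3$. Taking medians lowers the failure probability to $2^{-n^2}$ at polynomial cost. The resulting unitary is within distance $O(2^{-n^2/2})$ of one that never fails. Since we make only $2^{O(n)}$ calls, we may analyze the estimators as if they never failed.

\begin{proposition}\label{pr:split}
Suppose the sum \eqref{eq:split} has $m$ terms and both factors have $\varepsilon$-estimators, where $\varepsilon\le1/10$. Using them $\sqrt m\,n^{O(1)}/\varepsilon$ times, we obtain a $3\varepsilon$-estimator of the sum. At the same cost we can draw $R$ with probability within a factor of $e^{\pm4\varepsilon}$ of its share of the sum, if the sum is positive.
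\end{proposition}
\begin{proof}
Let $\Sigma$ be the sum, and let $Y$ be the product of the two estimates for a uniformly random $R$. Then $m\E Y$ is within $e^{\pm2\varepsilon}$ of $\Sigma$, and $0\le Y\le e^{2\varepsilon}\Sigma$. Hence $\E Y^2=O(m)(\E Y)^2$, and Theorem~\ref{thm:mean} with $t=O(\sqrt m/\varepsilon)$ gives the desired estimate $\hat\Sigma$.

To draw $R$, accept it with probability $Y/(2\hat\Sigma)$. This number is at most $1$ and has mean $\Omega(1/m)$. Amplitude amplification then returns $R$ with probability proportional to $\E[Y\mid R]$.
\end{proof}

We arrange the splits as \citet{Amb19} did for finding a path in the hypercube. Put $\beta:=0.86153$ and
\begin{align*}
 (\alpha_1,\dots,\alpha_6):=(&0.2845,\ 0.2847,\ 0.28628,\\
 &0.29604,\ 0.34174,\ 0.5)\,.
\end{align*}
Let $D$ be a large constant and $q:=10^{5D}$, so that all the set sizes below are multiples of $b$. Consider a call that estimates $\Phi(S,T)$, and let $\ell:=|T\setminus S|$. At recursion depth $D$, it uses classical dynamic programming. At a smaller depth it proceeds as follows, with $R$ ranging over sets between $S$ and $T$.
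\begin{enumerate}
\item Classically tabulate $\Phi(S,R)$ for $|R\setminus S|\le\alpha_1\ell$, and $\Phi(R,T)$ for $|T\setminus R|\le\alpha_1\ell$.
\item For $j=1,\dots,5$ and $|R\setminus S|=\alpha_{j+1}\ell$, define an estimator of $\Phi(S,R)$ by splitting at size $|S|+\alpha_j\ell$. The first factor comes from the previous estimator, or from the table if $j=1$. The second comes from a recursive call. Treat $\Phi(R,T)$ symmetrically.
\item Estimate $\Phi(S,T)$ by splitting at size $|S|+\ell/2$.
\end{enumerate}

Suppose $1/\varepsilon=2^{o(n)}$, and put $\Gamma:=2^{n/2^D}\binom nb3^b$. We claim that a call takes time $2^{\beta\ell}\,\Gamma\,2^{o(n)}$. At depth $D$ this holds because $\ell\le n/2^D$. For the inductive step, omit the common factor $\Gamma2^{o(n)}$. The tables cost $2^{H(\alpha_1)\ell}$. By Proposition~\ref{pr:split}, the estimator for size $\alpha_j\ell$ costs $2^{e_j\ell}$, where $e_1=0$ and
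\begin{align*}
 e_{j+1}={}&\tfrac12\alpha_{j+1}H(\alpha_j/\alpha_{j+1})\\
 &+\max\{e_j,\ \beta(\alpha_{j+1}-\alpha_j)\}\,.
\end{align*}
The last step costs $2^{(1/2+e_6)\ell}$. Numerically, $H(\alpha_1)<0.86152$, and $e_2,\dots,e_6$ are at most $0.001365$, $0.008428$, $0.039375$, $0.136357$, and $0.361497$, respectively. This proves the claim. Since $\beta<0.86155<\log1.817$, a sufficiently large $D$ gives total time $O(1.817^n)$, with room for any subexponential factor.

To draw a chain, we draw the splitting set by Proposition~\ref{pr:split} and continue in the two parts, tracing back through the tables when we reach them. There are only constantly many splits. After scaling $\varepsilon$ by a constant, both the estimate of $\Phi(\emptyset,N)$ and the probability of each chain are therefore correct within a factor of $e^{\pm\varepsilon/10}$.

We fill in the blocks and accept as before. The pointwise relative error at most doubles, and by \eqref{eq:acc}, $2^{o(n)}$ attempts suffice. With $2^{o(n)}$ attempts we can also estimate the acceptance probability, whose product with $\Phi(\emptyset,N)$ estimates $Z$.

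\begin{theorem}\label{thm:quantum}
Suppose $F$ and $1/\varepsilon$ are $2^{o(n)}$. There is a quantum algorithm that runs in time $O(1.817^n)$ and draws a DAG whose law is within total variation distance $\varepsilon$ of $\pi$. In the same time it estimates $Z$ with relative error at most $\varepsilon$, with probability at least $2/3$.
\end{theorem}

\section{Computational Hardness}\label{se:hard}

We now let an oracle return the local weight or score of any pair $(i,J)$, and count queries.

The classical case is simple. Let $w_i(\emptyset)=1$ for all $i$, and let every other weight vanish, except possibly $w_n(J)=10$ for one unknown $J$. Sampling from $\pi$, or estimating $Z$ within a factor of $2$, detects whether such a $J$ exists. This takes $\Omega(2^n)$ queries, so Theorem~\ref{thm:main} is optimal up to a polynomial factor.

For quantum algorithms, that instance only gives $\Omega(2^{n/2})$. To get more, we reduce from \textsc{Hidden Distinctness}. Its input consists of $r$ buckets of $k$ cells each. In every bucket, one cell holds a value from $[r]$ and the others are blank. The question is whether two cells hold the same value. \citet{BHK11} showed that hiding each input in a bucket multiplies the quantum query complexity by $\Omega(\sqrt k)$. Together with the bound for element distinctness \citep{AS04,Amb05}, this gives the following.

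\begin{theorem}[\citealp{BHK11}]\label{thm:hd}
Every bounded-error quantum algorithm for \textsc{Hidden Distinctness} makes $\Omega(r^{2/3}k^{1/2})$ queries to the cells.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every bounded-error quantum algorithm for BNSL makes $\Omega(1.464^n)$ queries to the local scores. The same holds for estimating $Z$ within a factor of $2$, and for sampling from $\pi$ within total variation distance $1/10$.
\end{theorem}
\begin{proof}
We name the cells by parent sets drawn from $h$ nodes. The difficulty is to compare two values of $\Theta(h)$ bits using only $o(h)$ further nodes. We do so by encoding a value in the \emph{order} of those nodes.

Let $V$ be a set of $h$ nodes, with $h$ large and divisible by $4$. Put $r:=2\lceil2^{0.3h}\rceil$ and $k:=\lfloor\binom h{h/2}/r\rfloor$. Split the buckets at random into a \emph{left} and a \emph{right} half. Independently, give the cells distinct, uniformly random \emph{names} $J\subseteq V$ of size $h/2$.

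A fixed set $S\subseteq V$ of size $3h/4$ contains a random name with probability
\[
 p=\binom{3h/4}{h/2}\Big/\binom h{h/2}\le2^{-0.311h}\,.
\]
The probability that some such $S$ contains the names of $100$ nonblank cells is thus at most $2^h(rp)^{100}=o(1)$. Call the naming \emph{sparse} if this does not happen.

Next, let $q:=\lceil h^{1/2}/\log^{1/4}h\rceil$, and let $M$ be a set of $q^2=o(h)$ new nodes. A \emph{ladder} is a chain $M_1\subset\dots\subset M_q=M$ with $|M_t|=tq$. Two independent uniformly random ladders agree at given positions $t_1<\dots<t_j$ with probability at most
\[
 \prod_{l=1}^{j-1}\binom{t_{l+1}q}{t_lq}^{-1}\le\prod_{l=1}^{j-1}t_{l+1}^{-q}\le(j!)^{-q}\,.
\]
So they agree at $q/10^4$ or more positions with probability $2^{-\Omega(q^2\log q)}=2^{-\omega(h)}$. By a union bound, we can fix a ladder $(M^x_t)_t$ for each value $x\in[r]$ such that any two agree at fewer than $q/10^4$ positions.

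The BNSL instance has the nodes of $V$ and $M$, a node $g$, and nodes $a_t$ and $b_t$ for $t\in[q]$. Thus $n=h+o(h)$. Let $P_t:=\{g,a_1,b_1,\dots,a_t,b_t\}$ and $Q:=q^3+1$. The finite local scores are as follows:
\begin{itemize}
\item[] $s_g(S)=0$ for $S\subseteq V$ of size $3h/4$;
\item[] $s_v(\emptyset)=0$ and $s_v(P_q)=Q$ for $v\in V$;
\item[] $s_u(\emptyset)=0$ and $s_u(P_t)=t$ for $u\in M$, $t\in[q]$;
\item[] $s_{a_t}(J\cup M^x_t)=0$ if $J$ names a left cell that holds $x$;
\item[] $s_{b_t}(J\cup M^x_t)=0$ if $J$ names a right cell that holds $x$.
\end{itemize}
A DAG of finite score always exists. Each score depends on at most one cell, so a score query can be simulated by two cell queries. Define the threshold
\[
 \tau:=Qh/4+\sum_{t=1}^q(q^2-tq)\,.
\]

Suppose two cells hold the same value $x$. With probability at least $1/2$, they lie in different halves. By symmetry under complementing one name, their names satisfy $|J\cup J'|\le3h/4$ with probability at least $1/2-o(1)$. If both events occur, choose $S\supseteq J\cup J'$ of size $3h/4$, and order the nodes as
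\[
 S,\ g,\ M^x_1,\ a_1,b_1,\ M^x_2\setminus M^x_1,\ \dots,\ a_q,b_q,\ V\setminus S\,.
\]
In this order, every node of $V\setminus S$ can score $Q$, every node of $M^x_{t+1}\setminus M^x_t$ can score $t$, and the rest can score $0$. The total is $\tau$.

Conversely, suppose the naming is sparse and some DAG scores at least $\tau$. Let $S$ be the parent set of $g$. By acyclicity, the nodes of $S$ score $0$. The nodes of $M$ contribute less than $Q$ in total, so all $h/4$ nodes of $V\setminus S$ must have parent set $P_q$. Consequently, the names used by the nodes $a_t$ and $b_t$ all lie within $S$.

Let $x_t$ and $y_t$ be the values in the cells used by $a_t$ and $b_t$. A node of $M$ that scores at least $t$ is a child of both, and hence lies outside $M^{x_t}_t\cup M^{y_t}_t$. So $M$ contributes at most
\[
 \sum_{t=1}^q\big(q^2-|M^{x_t}_t\cup M^{y_t}_t|\big)\,.
\]
Reaching $\tau$ forces $M^{x_t}_t=M^{y_t}_t$ for all $t$. By sparseness, some pair of a left and a right cell is used for at least $q/10^4$ indices $t$. Their ladders agree at all these positions, so the two cells hold the same value.

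The optimum therefore reaches $\tau$ with probability at least $1/4-o(1)$ if a value repeats, and with probability $o(1)$ otherwise. A constant number of BNSL instances thus decide \textsc{Hidden Distinctness}. By Theorem~\ref{thm:hd}, the number of score queries is
\[
 \Omega\big(r^{1/6}(rk)^{1/2}\big)=2^{0.55n-o(n)}\,,
\]
and $2^{0.55}>1.464$. Isolated nodes fill in the remaining values of $n$.

For the other two tasks, take the weights $\Lambda^{s_i(J)}$ with $\Lambda:=2^{n^2+3}$. If $s^*$ is the optimal score, an integer, then $\Lambda^{s^*}\le Z\le\Lambda^{s^*+1}/8$. So an estimate within a factor of $2$ determines $s^*$. Likewise, the suboptimal DAGs have total weight at most $\Lambda^{s^*}/8$, so a draw from $\pi$ is optimal with probability at least $8/9$.
\end{proof}

\section{Concluding Remarks}\label{se:cm}

The bias of order-based averaging can be removed at only polynomial cost. Sampling a Bayesian network structure and approximating the marginal likelihood both have classical complexity $2^n$, up to polynomial factors, just as maximization does. The quantum speedup for subexponentially many parent sets carries over as well.

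We have not computed $Z$ exactly. Whether that can be done in time $2^{n+o(n)}$ remains open, and sampling methods seem unsuited to the task. For arbitrary weights, we also do not know whether samples after the first can be drawn in polynomial time following nearly linear preprocessing.

Both lower bounds concern oracle access to a table of exponential size. They say nothing about instances given as an explicit list of subexponentially many parent sets. In particular, they exclude neither a quantum running time near $2^{n/2}$ for such instances nor a classical base below $2$ for bounded indegree.

We have made no attempt to reduce the factor $n^6$. Part of it comes from regrowing the populations at every level, and part from insisting on exact samples. A single pass that adjusts the guide as it goes would be the natural version to implement, and analyzing it is a worthwhile next step. The quantum algorithm, in contrast, has large hidden factors and needs a QRAM of exponential size, so its interest is at present theoretical.

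\end{document}
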